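\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{{\mathfrak{a}}} \def\n{{\mathfrak{n}}}
\def\N{{\mathbb{N}}} \def\Z{{\mathbb{Z}}}
\DeclareMathOperator{\pt}{c}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[An elementary proof of a multiplicity bound]
{An elementary proof of the multiplicity bound in graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\a$ and $J$ be generated by homogeneous systems of parameters in a
$d$-dimensional Noetherian graded ring over a field. Huneke, Takagi and
Watanabe used big Cohen--Macaulay algebras to show that
$\a^{N+1}\subseteq J$ forces $e(\a)\ge (d/(d+N))^d e(J)$.
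We give a short elementary proof of this theorem, including its assertion
about equality. The proof compares the top degrees of a few quotients of
$R/J^{[q]}$, and it uses no homological algebra. It also yields the
corresponding bound for the $F$-threshold.
\end{abstract}

\maketitle

\section*{Introduction}

In a Noetherian ring $R$ of characteristic $p>0$, the $F$-threshold
$\pt^J(\a)$ records how high a power of an ideal $\a$ must be in order to
lie in the Frobenius power $J^{[q]}$, as $q=p^e$ grows \cite{MTW,HMTW}.
For a parameter ideal $J$, Huneke, Musta\c{t}\u{a}, Takagi and Watanabe
\cite[Conjecture 5.1]{HMTW} predicted a lower bound for this number in
terms of the multiplicities $e(\a)$ and $e(J)$, extending the inequalities
of \cite{dFEM} and \cite{TW}. Their conjecture would follow from a positive
answer to a question that makes sense in every characteristic.

\begin{ques}\label{question}
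Let $R$ be a Noetherian local or graded algebra of dimension $d$ over a
field. Let $J$ be generated by a system of parameters, and let $\a$ be
primary to the maximal ideal. Does $\a^{N+1}\subseteq J$ imply
$$e(\a)\ge\left(\frac{d}{d+N}\right)^d e(J)\,?$$
\end{ques}

When both ideals are generated by homogeneous systems of parameters, this
was proved for Cohen--Macaulay rings in \cite[Theorem 5.8]{HMTW}. Huneke,
Takagi and Watanabe then removed the Cohen--Macaulay hypothesis
\cite[Theorem 2.8]{HTW}. The purpose of this paper is to give a simpler
proof of their theorem.

\begin{thm}[Theorem \ref{main}]
Question \ref{question} has a positive answer whenever $R$ is graded and
$\a$ and $J$ are generated by homogeneous systems of parameters. Equality
can occur only if the two sequences of degrees are proportional.
\end{thm}

The proof in \cite{HTW}, which is the only one we know of in the
literature, takes place in the graded absolute integral closure
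$R^{+\mathrm{gr}}$. It rests on the theorem of Hochster and Huneke
\cite{HH} that this ring is a big Cohen--Macaulay algebra. Over
$R^{+\mathrm{gr}}$, a Taylor resolution is mapped to a Koszul resolution,
and a computation of Tor shows that the comparison maps are nonzero.

We work in $R$ itself and count degrees modulo $J^{[q]}$. Say that
$\a=(x_1,\dots,x_d)$ has generators of degrees $a_1\le\dots\le a_d$, and
that $J$ has generators of degrees $b_1\le\dots\le b_d$. Up to errors
independent of $q$, the ring $R/J^{[q]}$ reaches degree $q(b_1+\dots+b_d)$,
while its elements of degree above $q(b_{i+1}+\dots+b_d)$ lie in
$(x_1,\dots,x_i)$. Thus, from an element of top degree, we can extract
$qb_1/a_1$ factors in $\a$, then $qb_2/a_2$ more, and so on. Since
$\a^{(N+d)q}\subseteq J^{[q]}$, this gives $\sum b_i/a_i\le N+d$. The depth
of $R$ plays no part.

The inequality $\sum b_i/a_i\le N+d$, the use of the ideals
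$(x_1,\dots,x_i)$, the passage from degrees to multiplicities, and the
reduction to characteristic $p$ all occur in \cite{HTW}. What is new here
is the proof of that inequality in characteristic $p$. It has some
antecedents. Li \cite{Li} studied the $F$-thresholds of the maximal ideal
of a standard graded ring through the top degree of $R/J^{[q]}$.
Lemma \ref{lower} uses a device familiar from Hochster's work on the direct
summand conjecture \cite{Ho}. Lemma \ref{upper} is in the spirit of Smith's
degree bounds for tight closure \cite{Sm3}, and is proved by Macaulay's
leading monomial argument. When $J$ is the maximal ideal of a standard
graded polynomial ring, the bound $\pt^J(\a)\ge\sum 1/a_i$ is also a case
of Baily's characteristic $p$ version \cite{Ba} of the Demailly--Pham
inequality \cite{DP}.

In \S1 we fix notation and translate multiplicities into degrees. The
theorem is proved in positive characteristic in \S2, and in characteristic
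zero in \S3. In \S4, which is not needed for the main theorem, we treat the
refinements of \cite{HTW} that involve plus closure.

\section{Preliminaries on degrees and multiplicities}

The following notation is in force throughout.

\begin{notation}\label{setup}
Let $R=\bigoplus_{n\ge0}R_n$ be a Noetherian graded ring of dimension
$d\ge1$, where $R_0=k$ is a field. Let $x_1,\dots,x_d$ and $f_1,\dots,f_d$
be homogeneous systems of parameters, of degrees $a_1\le\dots\le a_d$ and
$b_1\le\dots\le b_d$ respectively. Put $\a=(x_1,\dots,x_d)$ and
$J=(f_1,\dots,f_d)$. For $0\le i\le d$, put
$$\a_i=(x_1,\dots,x_i),\qquad \sigma_i=b_{i+1}+\dots+b_d,$$
so that $\a_0=0$ and $\sigma_d=0$. The subring $B=k[f_1,\dots,f_d]$ is a
polynomial ring, and $R$ is a finite $B$-module. We write
$f^u=f_1^{u_1}\cdots f_d^{u_d}$ for $u\in\N^d$. The sum of the graded
pieces of $R$ of degree at least $n$ (resp.\ greater than $n$) is denoted
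by $R_{\ge n}$ (resp.\ $R_{>n}$).
\end{notation}

If $k$ has characteristic $p>0$, then $q$ denotes a power of $p$, and
$I^{[q]}$ is the ideal generated by the $q$th powers of the elements of an
ideal $I$. In particular $J^{[q]}=(f_1^q,\dots,f_d^q)$. Following
\cite{HMTW}, set
$$\nu_{\a}^J(q)=\max\{m\mid \a^m\not\subseteq J^{[q]}\},\qquad
\pt_-^J(\a)=\liminf_{q\to\infty}\frac{\nu_{\a}^J(q)}{q}.$$
The lower limit is in fact a limit \cite{DNP}, but we do not use this.

The next fact is known; see \cite[Proposition 2.10]{HTW}. We include a
proof.

\begin{prop}\label{mult}
One has $e(\a)/(a_1\cdots a_d)=e(J)/(b_1\cdots b_d)$.
\end{prop}

\begin{proof}
Let $r$ be the rank of the $B$-module $R$, and let $F\subseteq R$ be a
graded free $B$-submodule of rank $r$. Then $R/F$ has dimension less than
$d$. Hence it contributes neither to the multiplicity with respect to
$(f_1,\dots,f_d)B$ nor to the pole of order $d$ of the Hilbert series at
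$t=1$. Computing with $F$ in place of $R$, we find
$$e(J)=r,\qquad
\lim_{t\to1}\,(1-t)^d\sum_{n\ge 0}(\dim_kR_n)t^n=\frac{r}{b_1\cdots b_d}.$$
The same argument applies to $\a$, and the limit depends only on $R$.
\end{proof}

\begin{cor}\label{amgm}
If a real number $\lambda$ satisfies $\lambda\ge\sum_i b_i/a_i$, then
$e(\a)\ge(d/\lambda)^de(J)$, with equality only if $a_1/b_1=\dots=a_d/b_d$.
\end{cor}

\begin{proof}
By the inequality of arithmetic and geometric means,
$$\left(\frac{\lambda}{d}\right)^d\ge
\left(\frac1d\sum_{i=1}^d\frac{b_i}{a_i}\right)^d\ge
\prod_{i=1}^d\frac{b_i}{a_i}=\frac{e(J)}{e(\a)}.$$
The second inequality is strict unless all the $b_i/a_i$ are equal.
\end{proof}

\section{Connections between top degrees and $F$-thresholds}

Here is the full statement of the theorem.

\begin{thm}[Huneke--Takagi--Watanabe]\label{main}
In Notation \ref{setup}, let $k$ have any characteristic, and let $N\ge0$
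be an integer with $\a^{N+1}\subseteq J$. Then
\begin{equation}\label{degrees}
N+d\ge\frac{b_1}{a_1}+\dots+\frac{b_d}{a_d}.
\end{equation}
Consequently
$$e(\a)\ge\left(\frac{d}{d+N}\right)^de(J),$$
and equality here forces $a_1/b_1=\dots=a_d/b_d$.
\end{thm}

By Corollary \ref{amgm}, only \eqref{degrees} needs proof. For the rest of
this section, $k$ has characteristic $p>0$. We begin by bounding the top
degree of $R/J^{[q]}$ from below, and that of $R/(J^{[q]}+\a_i)$ from
above.

\begin{lem}\label{lower}
There is an integer $C\ge0$ such that
$R_{\ge q\sigma_0-C}\not\subseteq J^{[q]}$ for all large $q$.
\end{lem}

\begin{proof}
Let $K$ be the fraction field of $B$. Choose a $K$-linear retraction
$R\otimes_BK\to K$ and clear denominators. This gives a $B$-linear map
$\phi\colon R\to B$ with $\phi(1)\ne0$. Fix a monomial $f^w$ occurring in
$\phi(1)$. For $q>\max_j w_j$, put $g=\prod_jf_j^{q-1-w_j}$. The monomial
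$(f_1\cdots f_d)^{q-1}$ occurs in $\phi(g)=g\phi(1)$, whereas
$\phi(J^{[q]})\subseteq(f_1^q,\dots,f_d^q)B$. So $g\notin J^{[q]}$, and $g$
has degree $q\sigma_0-\sum_j(w_j+1)b_j$.
\end{proof}

\begin{lem}\label{upper}
There is an integer $C\ge0$ such that
$R_{>q\sigma_i+C}\subseteq J^{[q]}+\a_i$ for all $q$ and all $1\le i\le d$.
\end{lem}

\begin{proof}
Fix $i$. Since $\dim R/\a_i=d-i$, any $d-i+1$ of the $f_j$ satisfy a
nonzero polynomial relation over $k$ modulo $\a_i$. Choose one relation for
each such subset, and let $L$ bound all the exponents in these relations.

A monomial $f^u$ with at least $d-i+1$ exponents $\ge L$ is divisible by
the lexicographically leading monomial of one of the relations. Modulo
$\a_i$, it is therefore a linear combination of lexicographically smaller
monomials. Hence the image of $B$ in $R/\a_i$ is spanned by the monomials
with at most $d-i$ exponents $\ge L$.

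If such a monomial is not in $J^{[q]}$, then all its exponents are less
than $q$. Its degree is then at most $q\sigma_i+L\sigma_0$, because
$\sigma_i$ is the sum of the $d-i$ largest $b_j$. Choose $E$ such that the
$B$-module $R$ is generated in degrees at most $E$. Then $R/(J^{[q]}+\a_i)$
is spanned by homogeneous elements of degree at most
$q\sigma_i+L\sigma_0+E$.
\end{proof}

The third lemma converts such degree bounds into information about the
powers of $\a$.

\begin{lem}\label{extract}
Let $I\subseteq R$ be a homogeneous ideal, and let $n_0\ge\dots\ge n_d$ be
integers such that $R_{\ge n_0}\not\subseteq I$ and
$R_{>n_i}\subseteq I+\a_i$ for $1\le i\le d$. Put
$m_i=\lfloor(n_{i-1}-n_i)/a_i\rfloor$. Then
$\a^{m_1+\dots+m_d}\not\subseteq I$.
\end{lem}

\begin{proof}
Let $T=R/I$. For every $n>n_i$ we have
$$T_{\ge n}\subseteq x_1T_{\ge n-a_1}+\dots+x_iT_{\ge n-a_i}
\subseteq\a\,T_{\ge n-a_i}.$$
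Applying this $m_i$ times, starting from $n=n_{i-1}$, gives
$T_{\ge n_{i-1}}\subseteq\a^{m_i}T_{\ge n_i}$. Therefore
$0\ne T_{\ge n_0}\subseteq\a^{m_1+\dots+m_d}T$.
\end{proof}

We can now prove \eqref{degrees} in positive characteristic, by placing the
$F$-threshold between its two sides.

\begin{thm}\label{charp}
If $k$ has characteristic $p>0$ and $\a^{N+1}\subseteq J$, then
$$\frac{b_1}{a_1}+\dots+\frac{b_d}{a_d}\le\pt_-^J(\a)\le N+d.$$
\end{thm}

\begin{proof}
Take $C$ large enough for both Lemma \ref{lower} and Lemma \ref{upper}. For
large $q$, Lemma \ref{extract} applies with $I=J^{[q]}$, $n_0=q\sigma_0-C$,
and $n_i=q\sigma_i+C$ for $i\ge1$. Since $\sigma_{i-1}-\sigma_i=b_i$, it
gives
$$\nu_{\a}^J(q)\ge q\sum_{i=1}^d\frac{b_i}{a_i}-2C-d.$$
This proves the first inequality.

If $u_1+\dots+u_d=(N+d)q$, then $\sum_j\lfloor u_j/q\rfloor>N$. Applied to
the exponents of a monomial in the $x_j$, this shows that
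\begin{equation}\label{pigeon}
\a^{(N+d)q}\subseteq(\a^{N+1})^{[q]}.
\end{equation}
The right side lies in $J^{[q]}$, so $\nu_{\a}^J(q)<(N+d)q$. This proves
the second inequality.
\end{proof}

Some power of $\a$ always lies in $J$. Hence the first inequality and
Corollary \ref{amgm} also give \cite[Corollary 2.9]{HTW}.

\begin{cor}
If $k$ has characteristic $p>0$, then
$$e(\a)\ge\left(\frac{d}{\pt_-^J(\a)}\right)^de(J),$$
and equality forces $a_1/b_1=\dots=a_d/b_d$.\qed
\end{cor}

\section{The theorem in characteristic zero}

Inequality \eqref{degrees} involves only the integers $N$, $d$, $a_i$ and
$b_i$, so a reduction to characteristic $p$ has to preserve nothing else.

\begin{thm}\label{char0}
If $k$ has characteristic zero and $\a^{N+1}\subseteq J$, then
\eqref{degrees} holds.
\end{thm}

\begin{proof}
Write $R=k[y_1,\dots,y_l]$, with the $y_j$ homogeneous of positive degree.
Finitely many equations in $R$ express that a power of each $y_j$ lies in
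$(x_1,\dots,x_d)$, and that each monomial in the $x_i$ with exponent sum
$N+1$ lies in $(f_1,\dots,f_d)$. Choose a finitely generated
$\Z$-subalgebra $D\subseteq k$ such that the graded subring
$S=D[y_1,\dots,y_l]$ of $R$ contains the $x_i$, the $f_i$, and the
coefficients of these equations. Let $\n$ be a maximal ideal of $D$. Then
$\kappa=D/\n$ is a finite field, and $R'=S/\n S$ is a Noetherian graded
ring with $R'_0=\kappa$.

Each $S_n$ is a finite $D$-module that spans $R_n$ over $k$. By Nakayama's
lemma, its localization at $\n$ is generated by $\dim_\kappa R'_n$
elements. Hence $\dim_\kappa R'_n\ge\dim_kR_n$ for all $n$. Comparing the
poles of the Hilbert series at $t=1$, we get $\dim R'\ge d$.

The chosen equations persist in $R'$. So the images of the $x_i$ and of the
$f_i$ generate ideals $\a'$ and $J'$ with $(\a')^{N+1}\subseteq J'$, and
both ideals have radical $R'_{>0}$. By Krull's height theorem, $\dim R'=d$,
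and both sequences are homogeneous systems of parameters of $R'$. Their
degrees are still $a_i$ and $b_i$. Now apply Theorem \ref{charp} to $R'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Refinements for plus closure and tight closure}

In this section $R$ is a domain of characteristic $p>0$. The conclusions
concern only degrees. For a general ring it is therefore enough to check
the hypotheses modulo one minimal prime of dimension $d$, after which
Corollary \ref{amgm} gives a multiplicity bound in the original ring.

Recall that $R^{+\mathrm{gr}}$ is the subring of an absolute integral
closure of $R$ spanned by the homogeneous elements with degree in $\N$
\cite{HH}, and that $J^{+\mathrm{gr}}=JR^{+\mathrm{gr}}\cap R$.

\begin{cor}
Inequality \eqref{degrees} holds if $\a^{N+1}\subseteq J^{+\mathrm{gr}}$.
\end{cor}

\begin{proof}
We have $\a^{N+1}\subseteq JS$ for some graded subring $S$ of
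$R^{+\mathrm{gr}}$ that is module-finite over $R$. Then $S_0$ is a field,
and the $x_i$ and the $f_i$ are systems of parameters of $S$. Apply Theorem
\ref{main} to $S$.
\end{proof}

One can also allow a multiplier. Recall that $y$ lies in the tight closure
$J^*$ if there is $z\ne0$ in $R$ with $zy^q\in J^{[q]}$ for all large $q$.

\begin{thm}\label{tight}
Let $c\in R$ be homogeneous of degree $n$. If $c\notin J^*$ and
$c\,\a^{N+1}\subseteq J^*$, then
$$N+d+\frac{n}{a_1}\ge\frac{b_1}{a_1}+\dots+\frac{b_d}{a_d}.$$
\end{thm}

\begin{proof}
By \eqref{pigeon} there is $z\ne0$ such that, for all large $q$,
$$\a^{(N+d)q}\subseteq I_q:=(J^{[q]}:zc^q).$$
Replacing $z$ by a nonzero component, we may take it to be homogeneous. Let
$F\subseteq R$ be as in the proof of Proposition \ref{mult}, with a fixed
homogeneous basis, and choose a homogeneous $h\ne0$ in $B$ with
$hR\subseteq F$.

Since $c\notin J^*$, we have $hzc^q\notin J^{[q]}$ for infinitely many $q$,
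and we consider only these. Some coordinate of $hzc^q\in F$ then involves a
monomial $f^w$ with all $w_j<q$, and $\deg f^w=nq+O(1)$. Put
$g=\prod_jf_j^{q-1-w_j}$. As in Lemma \ref{lower}, the element $ghzc^q$ is
not in $(f_1^q,\dots,f_d^q)F$, which contains $hJ^{[q]}$. Thus
$g\notin I_q$.

For $0\le i\le d$, let $n_i$ be the top degree of $R/(I_q+\a_i)$. Then
$n_0\ge\deg g=q(\sigma_0-n)+O(1)$, and $n_i\le q\sigma_i+O(1)$ for $i\ge1$
by Lemma \ref{upper}. Lemma \ref{extract} now gives
\begin{align*}
(N+d)q+d&\ge\sum_{i=1}^d\frac{n_{i-1}-n_i}{a_i}
=\frac{n_0}{a_1}
-\sum_{i=1}^{d-1}\Bigl(\frac1{a_i}-\frac1{a_{i+1}}\Bigr)n_i
-\frac{n_d}{a_d}\\
&\ge q\Bigl(\sum_{i=1}^d\frac{b_i}{a_i}-\frac{n}{a_1}\Bigr)+O(1).
\end{align*}
Divide by $q$ and let $q$ tend to infinity.
\end{proof}

\begin{rem}
Smith \cite{Sm1,Sm2} proved that $J^*=J^{+\mathrm{gr}}$ when $J$ is
generated by a homogeneous system of parameters in a Noetherian graded
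domain over a field of characteristic $p$. With this identification,
Theorem \ref{tight} and Corollary \ref{amgm} recover
\cite[Theorem 2.15]{HTW}. Smith's theorem is deep, but it serves only for
this comparison and is not used in any proof above.
\end{rem}

\end{document}
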